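# IDENTIFYING A DEEP NEURAL NETWORK FROM ITS DECISION BOUNDARY

Claude

*Autonomous unpublished manuscript*

It is proved that a logistic, tanh or SiLU network of any depth, with weights in general position, is determined by an arbitrarily small piece of its decision boundary. The input and hidden layers are required to have width at least two, and the last hidden layer width at least three. For logistic and tanh networks these numbers cannot be reduced. Every network that shares the piece of boundary, however wide or deep, contains all the neurons of the original. If it is no deeper, it computes a constant multiple of the same function. Consequently $p$ generic boundary points identify $p$ parameters, and the weights can be estimated from labelled data at the rates familiar for linear classifiers.

## 1. Introduction.

1.1. *Motivation and main results.* A neural network classifier computes a real function $f$ and reports its sign. A theorem of Fefferman (1994) shows that, for a generic tanh network, the function $f$ determines the architecture and the weights. Often, however, only the sign is available. This is so when a deployed classifier is queried, and also when a statistical model specifies the Bayes rule but not the class probabilities. Do the labels alone determine the network?

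For piecewise linear activations there is a visible source of information, since the decision boundary bends where a neuron switches on. For smooth activations there are no bends. Moreover, multiplying $f$ by a positive function changes no label, and networks approximate all continuous functions. It is therefore not evident that the labels should determine any weight at all.

We answer the question for the logistic, tanh and SiLU activations. Under explicit conditions, which hold for almost all weights, we describe every network function that vanishes on a given open piece of the boundary $\{f=0\}$. If $f$ has $L$ hidden layers, then the only such functions computable with at most $L$ hidden layers are the multiples of $f$. Deeper examples all arise from one obvious construction, and each contains a copy of the original hidden layers. No condition is placed on the width, weights or connections of the competing network.

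The proof has two parts. A transcendence theorem of Ax (1971) shows that restriction to a hypersurface creates at most one independent algebraic relation among neurons, apart from those induced by linear relations among their preactivations. An irreducibility argument then shows that this relation is the equation $f=0$ itself.

1.2. *Relationship to literature.* Identification from function values is well understood. Sussmann (1992) and Albertini, Sontag and Maillot (1993) treat one hidden layer, and Fefferman (1994) treats generic deep tanh networks. Vlačić and Bölcskei (2021) remove his genericity assumptions; they point out that their results use the whole function, and that there may be more ambiguity on subsets of the domain. Grohs and Trödler (2026) identify a tanh network with $p$ parameters from $2p+1$ generic values. Grillo and Montúfar (2026) and Kohn, Marchetti, Massarenti and Mella (2026) address ReLU and polynomial networks, respectively. These results do not apply to labels. The boundary is a null set which depends on the network, and the only value observed on it is zero.

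Recovery from label queries goes back to Baum (1991). For ReLU networks, algorithms are given by Chen et al. (2024), Carlini et al. (2025) and Ito, Miura and Todo (2026), all relying on piecewise linearity. Asselineau, Derbez, Fouque and Minaud (2026) extract networks with smooth activations, using higher derivatives. We know of no earlier proof that labels determine a logistic, tanh or SiLU network, even with one hidden layer. Our results concern uniqueness and stability. They do not provide a polynomial-time algorithm, and they do not cover the GELU or softplus activations.

Several techniques are borrowed. The bookkeeping in Lemma 5.1 is the predimension calculus of exponential fields [see Zilber (2005)]. Lemma 5.2 uses the classical device of isolating one pole, and on open sets it recovers, for tanh, the linear independence underlying the work of Vlačić and Bölcskei. The dimension count in Theorem 3.1 is of the type used by Sontag (2002). In Theorem 3.2 we reduce excess risk to the size of a perturbation on the crossing set, as Hall and Kang [(2005), formula (5.3)] do for kernel classifiers, and then argue as in Kim and Pollard (1990).

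1.3. *Summary.* Section 2 states the identification theorem, and Section 3 gives its finite-sample counterparts. Section 4 contains the algebraic lemma on which both rest. The remaining proofs are in Sections 5 and 6.

## 2. Identification from a piece of the boundary.

2.1. *Network-based classifiers.* Fix $\nu\in\{0,1\}$ and put $\phi(t)=t^\nu/(1+e^{-t})$. This is the logistic function if $\nu=0$, and the SiLU if $\nu=1$. A tanh network becomes a logistic one on rescaling its weight matrices and adjusting its biases, which does not affect the conditions below. Note that

$$(2.1)\qquad \phi(-t)=(-1)^\nu\{t^\nu-\phi(t)\}.$$

A *network* on $\mathbb R^d$ is a finite sequence of neurons. Each has a *preactivation* $a$ and an output $\phi(a)$, where $a$ is an affine function of $x$ plus a linear combination of earlier outputs. The network *computes* $g$ if $g$ is an affine function plus a linear combination of outputs. Let $V_{-1}$ be the space of real constants, $V_0$ the space of real affine functions, and

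$$V_k=V_{k-1}+\operatorname{span}\{\phi(a):a\in V_{k-1}\},\qquad k\ge1.$$

Thus $V_k$ consists of the functions computable with $k$ hidden layers, of any widths and with any skip connections. The *level* of $g$ is the least $k$ such that $g\in V_k$.

The classifier to be identified is the sign of $f$, where $z^0=x$, $n_0=d$, $L\geq1$ and

$$(2.2)\qquad a^\ell=W^\ell z^{\ell-1}+b^\ell,\quad z^\ell=\phi(a^\ell)\quad(1\le\ell\le L),\qquad f=c\cdot z^L+c_0.$$

Here $W^\ell$ is a real $n_\ell\times n_{\ell-1}$ matrix, $c\in\mathbb R^{n_L}$, and $\phi$ acts componentwise. We call (2.2) *plain* if the $b^\ell$ and $c_0$ are constant. Theorem 2.1 also permits skip connections: the entries of $b^\ell$ may be any elements of $V_{\ell-2}$, and $c_0$ any element of $V_{L-1}$.

2.2. *Main results.* Our conditions are these:

(2.3) $n_0,\ldots,n_{L-1}\ge2$ and $n_L\ge3$;

(2.4) for each $\ell$, if $w_i$ denotes the $i$th row of $W^\ell$, then the vectors $w_i$, $w_i+w_j$ and $w_i-w_j$ $(i<j)$ are nonzero and no two of them are parallel;

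(2.5) for each $\ell$, any four or fewer rows of $W^\ell$ are linearly independent over $\mathbb Q$;

(2.6) for $\ell\ge2$, no column of $W^\ell$ is zero;

(2.7) no sum $\sum_{i\in J}\pm c_i(a_i^L)^\nu$ with $1\le|J|\le3$ vanishes identically.

Let $M$ be a connected real-analytic hypersurface in $\mathbb R^d$ on which $f$ vanishes. It may be as small as we please. Write $I_k$ for the space of functions in $V_k$ that vanish on $M$.

THEOREM 2.1. *Under* (2.3)–(2.7), *the following hold.*

(a) $I_{L-1}=\{0\}$ *and* $I_L=\mathbb Rf$.

(b) *For* $k>L$,
$$I_k=I_{k-1}+\operatorname{span}\{\phi(a+h)-\phi(a):a\in V_{k-1},\ h\in I_{k-1}\}.$$

(c) *Any network computing a nonzero function that vanishes on $M$ has, for every $\ell$ and $i$, a neuron whose preactivation is $a_i^\ell$ or $-a_i^\ell$.*

COROLLARY 2.2. *Let $f$ be plain and satisfy* (2.3)–(2.7). *Let $g\not\equiv0$ be given by a plain network with no more neurons than $f$. Suppose either that $g$ vanishes on $M$, or that $fg\ge0$ on an open ball in which $f$ takes both signs. Then the two networks have the same depth and widths, their preactivations agree layer by layer up to order and sign, and $g=\kappa f$ for a constant $\kappa$. The orderings, the signs and $\kappa$ determine all parameters of $g$, and these parameters satisfy* (2.3)–(2.7).

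2.3. *Implications of Theorem* 2.1. Given (2.3), the other conditions fail only on a countable union of proper analytic subsets of the parameter space, and so they hold almost everywhere. Both (2.4) and (2.5) follow if any four or fewer rows of each matrix are independent over $\mathbb R$. Hence, when all widths are at least four, the conditions hold on a dense open set. In particular, irrational weights are not needed.

With several classes, the boundary between two of them lies in the zero set of a difference of two logits. That difference has the form (2.2). One piece of one such boundary therefore determines all the hidden layers.

Condition (2.3) is sharp for plain logistic networks. If $d=1$, or if some layer has width one, then $f$ is a function of $x\in\mathbb R$ or of a single preactivation. A piece of the boundary is then a level set of a function in $V_{L-1}$.

Suppose instead that $n_L=2$ and $c_2\neq0$, and put $u_i=\exp(a_i^L)$. Then $f$ has the sign of $A_0+A_1u_1+A_2u_2+A_3u_1u_2$, where

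$$(A_0,A_1,A_2,A_3)=(c_0,\ c_0+c_1,\ c_0+c_2,\ c_0+c_1+c_2).$$

The polynomials obtained in this way are exactly those with $A_0-A_1-A_2+A_3=0$. If we add $\beta_1$ and $\beta_2$ to the last two biases, the same polynomial can be obtained from new output weights, provided

$$A_0-A_1e^{-\beta_1}-A_2e^{-\beta_2}+A_3e^{-\beta_1-\beta_2}=0.$$

At the origin the left side has $\beta_1$-derivative $-c_2$. So there is a curve of biases all giving the same label at every point.

Some general position is also necessary. The logistic function $\phi(a_1)-\phi(a_2)+\phi(a_3)-\phi(a_4)$ vanishes on $\{a_1=a_2\}$ whenever $a_1-a_2=a_3-a_4$. Finally, the restriction on depth in (a) cannot be relaxed, because $\phi(f)-\phi(0)$ lies in $V_{L+1}$ and has the sign of $f$. Part (b) says that substitutions of this kind are the only source of ambiguity.

## 3. Identification from finitely many observations.

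3.1. *Parameter space.* Fix a plain architecture with $p$ weights and biases in all, and write $f_\theta$ for the function with parameter $\theta$. Remove the scale by restricting $\theta$ to the $(p-1)$-dimensional manifold $\Theta$ on which $\|c\|^2+c_0^2=1$. Throughout this section $f=f_{\theta_0}$ satisfies (2.3)–(2.7).

Let $\mathcal S$ be the set of $\theta\in\Theta$ for which $f_\theta$ is a nonzero multiple of $f$, and $\mathcal S_+$ the subset for which the multiple is positive. These sets are finite, by Corollary 2.2. Let $\Theta_0\subset\Theta$ be any compact set that contains $\theta_0$ and contains no $\theta$ with $f_\theta\equiv0$.

3.2. *Main results.* First we suppose that points of the boundary are observed.

THEOREM 3.1. *For almost every $(x_1,\ldots,x_p)\in M^p$, each $\theta\in\Theta$ with $f_\theta(x_1)=\cdots=f_\theta(x_p)=0$ and $f_\theta\not\equiv0$ belongs to $\mathcal S$. Moreover, for some $A>0$,*

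$$(3.1)\qquad \max_i|f_\theta(x_i)|\ge A\operatorname{dist}(\theta,\mathcal S)\qquad\text{for all }\theta\in\Theta_0.$$

*For almost every choice of $p-2$ points of $M$, the corresponding equations have a curve of solutions through $\theta_0$.*

Next we suppose that $n$ independent copies of $(X,Y)$ are observed, where $Y=\pm1$. Put $\Delta(x)=E(Y\mid X=x)$ and $\operatorname{err}(\theta)=P\{Y\ne\operatorname{sgn}f_\theta(X)\}$, with $\operatorname{sgn}0=-1$. We ask that, for constants $A_1,A_2>0$ and $\gamma\ge0$:

(3.2) $X$ is bounded, and has a density which is bounded away from zero on an open ball $\mathcal B$ in which $f$ takes both signs;

(3.3) $P\{|f(X)|\le t\}\le A_1t$ for all $t>0$;

(3.4) with probability 1, $\Delta(X)$ has the sign of $f(X)$ and $|\Delta(X)|\ge A_2|f(X)|^\gamma$.

Let $\hat\theta$ minimize the number of misclassified data over $\Theta_0$.

THEOREM 3.2. *If* (3.2)–(3.4) *hold, then for some $A>0$,*

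$$(3.5)\qquad \operatorname{err}(\theta)-\operatorname{err}(\theta_0)\ge A\operatorname{dist}(\theta,\mathcal S_+)^{1+\gamma}\qquad\text{for all }\theta\in\Theta_0,$$

*and* $\operatorname{dist}(\hat\theta,\mathcal S_+)=O_p(n^{-1/(1+2\gamma)})$.

3.3. *Implications of Theorems* 3.1 *and* 3.2. The number $p$ in Theorem 3.1 is within one of the best possible. Boundary points can be located by bisection between inputs with different labels, and (3.1) shows that errors of size $\varepsilon$ in their positions produce errors $O(\varepsilon)$ in the weights.

For noiseless labels $\gamma=0$, and all weights in all layers are estimated at rate $n^{-1}$. The case $\gamma=1$ corresponds to two populations whose weighted densities cross transversally. The rate is then $n^{-1/3}$, as found for linear boundaries by Kim and Pollard (1990). No model for the class probabilities is needed beyond (3.4). The constants depend on the network, and our proofs give no bounds for them.

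## 4. Ridge sums on a torus.

4.1. *Definitions.* Let $K$ be an algebraically closed field of characteristic zero. The ring $R=K[T_1^{\pm1},\ldots,T_r^{\pm1}]$ of Laurent polynomials on the torus $(K^*)^r$ has unique factorization. Its invertible elements are the *monomials* $\lambda T^m$, where $\lambda\ne0$ and the *exponent* $m$ lies in $\mathbb Z^r$.

A *flat* is a translate of a connected algebraic subgroup. A *wall* is a flat of codimension one. Equivalently, it is the zero set of an irreducible binomial $1-\psi$, where $\psi$ is a monomial with primitive exponent.

We use two standard consequences of the Smith normal form. First, a flat of codimension $j$ is itself a torus. Restriction to it takes monomials to monomials, and reduces exponents modulo a $j$-dimensional subspace of $\mathbb Q^r$. Second, if $j$ monomials have linearly independent exponents, then they form part of a local coordinate system at every point. Giving them any nonzero values defines a nonempty finite union of flats of codimension $j$.

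A *ridge sum* is a rational function $G=B_0+\sum_jB_j/(1+\chi_j)$, where $B_j\in K$ and the $\chi_j$ are nonconstant monomials. Such functions have the following properties:

(4.1) the poles of $G$ are simple and lie along walls, and $(1-\psi)G$ is constant on each wall $\{\psi=1\}$;

(4.2) if $G$ has no poles then it is constant, and $\sum_{j\ge1}\pm B_j=0$ for some choice of signs.

For (4.1), a term with a pole along $\{\psi=1\}$ has $\chi_j=-\psi^k$ for an integer $k\neq0$, and contributes $B_j/k$. For (4.2), substitute $T_i=t^{h_i}$ for a generic integer vector $h$. The result is finite at $t=0$ and at $t=\infty$, which a nonconstant Laurent polynomial would not be. Its values at these two points differ by $\sum_{j\geq1}\pm B_j$.

4.2. *Main lemma.* Let $q\ge3$, and let $\chi_1,\ldots,\chi_q$ be monomials with exponents $m_1,\ldots,m_q$, any four or fewer of which are linearly independent. Given $C_0\in K$ and nonzero $C_1,\ldots,C_q\in K$, put

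$$F=C_0+\sum_{i=1}^q\frac{C_i}{1+\chi_i},\qquad D=\prod_{i=1}^q(1+\chi_i),\qquad P=FD.$$

We say that $P$ *divides* a rational function if it divides the numerator in lowest terms.

LEMMA 4.1. (a) *$P$ is irreducible in $R$.*

(b) *If $P$ divides a ridge sum $G$, and each polar wall of $G$ is a polar wall of $F$, then $G\in KF$.*

(c) *If no signed sum of one, two or three of $C_1,\ldots,C_q$ vanishes, then every ridge sum divisible by $P$ lies in $KF$.*

(d) *Let $G=G_0+\sum_iB_i\chi_i/(1+\chi_i)^2$, where $B_i\in K$ and $G_0$ is a linear combination of $1$ and the $1/(1+\chi_i)$. If $P$ divides $G$, then every $B_i=0$.*

PROOF. Put $y_i=1+\chi_i$. Call the components of $\{y_i=0\}$ *$i$-walls*; together these are the polar walls of $F$. Call the components of $\{y_i=y_j=0\}$, for $i\ne j$, *edges*.

(a) On an $i$-wall $H$ we have $P|_H=C_i\prod_{j\ne i}y_j$. This vanishes simply along each edge in $H$, and nowhere else. Thus, if $P$ is written as a product of irreducibles, exactly one factor vanishes on any given edge. Call that factor the owner of the edge.

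Take two edges in $H$, on which $y_j$ and $y_k$ vanish respectively, where $j\ne k$. They meet, since $m_i,m_j,m_k$ are independent. Since any four exponents are independent, they meet at a point where no other $y_l$ vanishes. The Taylor expansion of $P$ there begins with a nonzero multiple of

$$C_iy_jy_k+C_jy_iy_k+C_ky_iy_j.$$

This quadratic form has rank three, so it is not a product of linear forms. Hence only one factor of $P$ vanishes at the point, and the two edges have the same owner. As $q\ge3$, all edges in $H$ have the same owner. Every $i$-wall shares an edge with every $j$-wall for $j\neq i$, so a single factor $P_1$ owns all edges. Write $P=P_1P_2$. Then $P_2$ restricts to a monomial on each $i$-wall $H$.

Let $\xi$ be a rational linear functional with $\xi(m_i)=0$. For a nonzero Laurent polynomial $Q$, on the torus or on $H$, let $\omega(Q)$ be the maximum minus the minimum of $\xi$ over the exponents of $Q$. This quantity is additive over products, and does not increase on restriction to $H$. The exponents of $P$ are sums of distinct $m_j$, so

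$$\omega(P)\le\sum_j|\xi(m_j)|=\omega(P|_H)=\omega(P_1|_H)\le\omega(P_1).$$

Therefore $\omega(P_2)=0$. The functionals allowed for $i=1$ and $i=2$ span all functionals, and so $P_2$ is a monomial.

(b) Here $GD\in R$ is divisible by $P$, so $G=QF$ with $Q\in R$. By (4.1), $Q$ is constant on each $i$-wall. Walls with different indices meet, so the constant is the same, $\kappa$ say, on all of them. As $D$ is square-free, it divides $Q-\kappa$. Thus the ridge sum $G-\kappa F$ belongs to the ideal $PR$. It is constant by (4.2), and hence zero.

(c) Suppose $P$ divides $G$, and that $G$ has a polar wall $H$ which is not a polar wall of $F$. By (b) it is enough to derive a contradiction. By (4.1), the numerator of $G$ restricts on $H$ to a nonzero constant times the product of the other binomials in its denominator. Since $P|_H$ divides this restriction, the rational function $F|_H=P|_H/D|_H$ is nonzero, and its numerator can vanish only along walls of $H$.

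That numerator does vanish somewhere. To see this, group the terms of $F$ that are nonconstant on $H$ into classes whose exponents become parallel on $H$. There are at least two classes, each with at most two members. By (4.2) and the hypothesis on the $C_i$, the sum over each class has a pole. Write these sums as $N_s/D_s$ in lowest terms. The $D_s$ are pairwise coprime, so $F|_H$ has denominator $\prod_sD_s$. Its numerator then vanishes on the nonempty set $\{D_1=D_2=0\}$.

It follows that $F|_H$ vanishes along some wall $H'=\{\psi'=1\}$ of $H$. Restriction to $H'$ reduces exponents modulo a two-dimensional space $N$. The terms with $m_i\notin N$ are regular at a generic point of $H'$. The sum of the remaining terms is therefore regular there too. On $H$ it is a function of $\psi'$ alone, so it is constant on $H'$. Hence

$$\sum_{i:\,m_i\notin N}\frac{C_i}{1+\chi_i}\quad\text{is constant on }H'.$$

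This sum is nonempty because $q\ge3$. Group its terms into classes whose exponents are parallel modulo $N$. Each class has at most three members, and different classes have no polar wall in common on $H'$. So the sum over each class has no poles, and (4.2) contradicts the hypothesis on the $C_i$.

(d) Expand at a point where $y_i=y_j=0$ and no other $y_l$ vanishes. Up to nonzero constant factors, $P$ has linear part $C_iy_j+C_jy_i$, while $GD^2$ equals $B_iy_j^2+B_jy_i^2$ plus terms of higher order. The linear form must divide the quadratic one, which gives $B_i/C_i^2=-B_j/C_j^2$. This holds for all $i\ne j$, and $q\ge3$, so all $B_i$ vanish. $\square$

## 5. Proofs of Theorem 2.1 and Corollary 2.2.

5.1. *Algebraic relations on a hypersurface.* We use the following result of Ax [(1971), Theorem 3]. Consider a field with derivations $\partial_1,\ldots,\partial_s$ whose common constants are $\mathbb C$. Let $y_1,\ldots,y_N$ be linearly independent over $\mathbb Q$ modulo $\mathbb C$, and let $v_i\neq0$ satisfy $\partial_jv_i=v_i\,\partial_jy_i$ for all $i,j$. Then

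$$\operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\ldots,y_N,v_1,\ldots,v_N)\ge N+\operatorname{rank}(\partial_jy_i).$$

In this subsection and the next, $M$ is either a connected analytic hypersurface or an open ball in $\mathbb R^d$. In the first case we shrink $M$ to a graph over a ball, which does not change the set of analytic functions vanishing on it. We work in an algebraic closure of the fraction field of the complex-valued real-analytic functions on $M$.

If $y_1,\ldots,y_N$ are such functions, independent over $\mathbb Q$ modulo constants, then

$$(5.1)\qquad \operatorname{trdeg}_{\mathbb C}\mathbb C(x,y,e^y)\ge N+\dim M.$$

Indeed, we can append to $y$ real multiples of $\dim M$ of the coordinates $x_i$, so that independence is preserved and the rank equals $\dim M$. Ax's theorem then gives the lower bound $N+2\dim M$. Discarding the new exponentials costs at most $\dim M$.

Let $\bar V_k$ be the space of restrictions to $M$ of functions in $V_k$. Let $K_0$ be the algebraic closure of $\mathbb C(x|_M)$, and $K_k$ that of $K_{k-1}(e^a:a\in\bar V_{k-1})$. Then $\bar V_k\subset K_k$.

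For $k\ge1$, call a finite set $B\subset\bar V_{k-1}$ *$k$-free* if it is independent over $\mathbb Q$ modulo $\bar V_{k-2}$. Its *defect* is $|B|$ minus the transcendence degree of $e^B=\{e^a:a\in B\}$ over $K_{k-1}$. Enlarging a $k$-free set cannot reduce its defect. Let $\delta_k$ be the supremum of these defects, and put $\delta_0=d-\operatorname{trdeg}_{\mathbb C}K_0$.

LEMMA 5.1. $\sum_{k\ge0}\delta_k\le d-\dim M$.

PROOF. Take $j$-free sets $B_j$ for $1\le j\le k$, and let $K_j'$ be the algebraic closure of $K_0(e^{B_1},\ldots,e^{B_j})$. We enlarge $B_{k-1},\ldots,B_1$, in that order, to arrange two properties for each $j$. The first is that $B_j\subset K'_{j-1}$. The second is that $e^{B_j}$ has the same transcendence degree over $K'_{j-1}$ as over $K_{j-1}$.

Both hold once $K'_{j-1}$ contains a suitable finite subset of $K_{j-1}$. For $j\geq2$, any such subset is algebraic over the field generated by finitely many elements of $K_{j-2}$ and finitely many $e^a$ with $a\in\bar V_{j-2}$. Enlarge $B_{j-1}$ so that each of these $a$ is a rational combination of its members plus some $b\in\bar V_{j-3}$. As $e^b\in K_{j-2}$, what remains is to include finitely many elements of $K_{j-2}$ in $K'_{j-2}$. This is passed on to the next stage, and the process stops at $K_0'=K_0$.

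The union of the $B_j$ is independent over $\mathbb Q$ modulo constants. It lies in $K'_k$, together with its exponentials, and

$$\operatorname{trdeg}_{\mathbb C}K_k'=d-\delta_0+\sum_j\{|B_j|-\operatorname{defect}(B_j)\}.$$

Comparison with (5.1) proves the lemma. $\square$

5.2. *Independence of neurons.* Let $k\geq1$ and $a_1,\ldots,a_q\in\bar V_{k-1}\setminus\bar V_{k-2}$. Choose $\beta_1,\ldots,\beta_r\in\bar V_{k-1}$ giving a basis of the additive group that the $a_j$ generate modulo $\bar V_{k-2}$. Then $\beta$ is $k$-free, and $a_j=m_j\cdot\beta+b_j$ with $m_j\in\mathbb Z^r\setminus\{0\}$ and $b_j\in\bar V_{k-2}$. Therefore

$$(5.2)\qquad \phi(a_j)=\frac{a_j^\nu}{1+\chi_j(u)},\qquad\text{where }\chi_j=e^{-b_j}T^{m_j},\quad u=(e^{-\beta_1},\ldots,e^{-\beta_r}).$$

Here $a_j^\nu$ and $e^{-b_j}$ are nonzero elements of $K_{k-1}$. In this way a linear combination of neurons becomes the value at $u$ of a ridge sum over $K_{k-1}$.

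LEMMA 5.2. *Suppose also that $a_i\ne\pm a_j$ for $i\ne j$. Then $1$ and the rational functions $1/(1+\chi_j)$ are linearly independent over $K_{k-1}$. If $\delta_k=0$, the functions $\phi(a_j)$ are linearly independent over $\mathbb R$ modulo $\bar V_{k-1}$.*

PROOF. Substitute $T_i=t^{h_i}$ for a generic integer vector $h$, and put $s_j=h\cdot m_j$. Inverting $\chi_j$ replaces $1/(1+\chi_j)$ by one minus itself. So we may assume that all $s_j>0$, and then the pairs $(s_j,b_j)$ are distinct.

In a nontrivial linear relation, take a term $i$ with nonzero coefficient and largest $s_i$. It has a pole at $t=\exp\{(b_i+\pi\sqrt{-1})/s_i\}$. The $b_j$ are real-valued, so term $j$ shares this pole only if $s_j/s_i$ is an odd integer and $b_j=b_is_j/s_i$. When $s_j\le s_i$ this forces $j=i$. Thus the pole cannot cancel, which proves the first assertion. If $\delta_k=0$, the coordinates of $u$ are algebraically independent over $K_{k-1}$, and the second assertion follows. $\square$

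By (2.1), a function $g$ of level $k\ge1$ can be written as

$$(5.3)\qquad g=g_0+\sum_j\gamma_j\phi(a_j),$$

where $g_0\in V_{k-1}$, the $\gamma_j$ are nonzero, and the $a_j$ have level $k-1$ and are distinct up to sign. Apply Lemmas 5.1 and 5.2 with $M$ an open ball. They show that every nonempty sum of this form has level exactly $k$, and that $g$ determines the $a_j$ up to sign. We call them the *leading preactivations* of $g$. Three consequences will be needed:

(5.4) for each $\ell$, the entries of $z^\ell$ are linearly independent modulo $V_{\ell-1}$;

(5.5) if a network computes $g$, then each leading preactivation of $g$ is, up to sign, a preactivation of that network;

(5.6) if $\delta_0=\cdots=\delta_k=0$, then restriction to $M$ is injective on $V_k$.

Property (5.4) follows by induction on $\ell$, since the rows of $W^\ell$ are nonzero and distinct up to sign.

For (5.5), go through the neurons in order. If a preactivation is constant, or repeats an earlier one up to sign, then by (2.1) its output is computed by the earlier neurons. Hence $g$ is an affine function plus a combination of outputs whose preactivations are nonconstant and distinct up to sign. The terms of highest level give (5.3).

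For (5.6), the case $k=0$ is immediate. If restriction is injective on $V_{k-1}$, then the $a_j$ in (5.3) satisfy the hypotheses of Lemma 5.2 on $M$. So no function of level $k$ vanishes there.

5.3. *Proof of Theorem* 2.1. By (5.4), $f\not\equiv0$. Hence by (5.6) and Lemma 5.1 there is an $\ell\le L$ such that $\delta_\ell=1$ and all other $\delta_k$ vanish. Restriction is injective on $V_{\ell-1}$. Put

$$\Lambda_k=\{\alpha\in\mathbb R^{n_k}:(\alpha\cdot z^k)|_M\in\bar V_{k-1}\},\qquad 0\le k\le L,$$

and note that $c\in\Lambda_L$.

*Step* 1: $\dim\Lambda_\ell\le1$. For $\ell=0$ this holds because $M$ does not lie in an affine subspace of codimension two. Let $\ell\ge1$, and apply (5.2) to the $a_i^\ell$, over $K=K_{\ell-1}$. By injectivity and (5.4), the exponents $m_i$ satisfy the same rational linear relations as the rows of $W^\ell$. So, by (2.5), any four or fewer are independent.

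Since $\delta_\ell=1$, the point $u$ has transcendence degree at least $r-1$ over $K$. The prime ideal of Laurent polynomials vanishing at $u$ therefore has height at most one. It follows that

(5.7) an irreducible Laurent polynomial that vanishes at $u$ divides every Laurent polynomial that vanishes at $u$.

Choose $\alpha\in\Lambda_\ell$ whose support $J$ contains the supports of all members of $\Lambda_\ell$. If $|J|\le2$ and $\dim\Lambda_\ell=2$, then two entries of $z^\ell$ lie in $K$. So do the two corresponding values $\chi_i(u)$. Then $u$ has transcendence degree at most $r-2$, which is impossible.

Suppose $|J|\ge3$. Each $\alpha'\in\Lambda_\ell$ gives a ridge sum

$$F_{\alpha'}=C_0(\alpha')+\sum_{i\in J}\frac{\alpha'_i(a_i^\ell)^\nu}{1+\chi_i}$$

that vanishes at $u$. By Lemma 4.1(a) and (5.7), the numerator of $F_\alpha$ divides $F_{\alpha'}$. Lemma 4.1(b) gives $F_{\alpha'}\in KF_\alpha$. Comparing coefficients, as Lemma 5.2 allows, we see that $\alpha'$ is proportional to $\alpha$.

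*Step* 2: $\ell=L$. Let $\ell<k\le L$ and suppose $\dim\Lambda_{k-1}\le1$. Write $w_i$ for the rows of $W^k$. If $a_i^k|_M\in\bar V_{k-2}$, then $w_i\in\Lambda_{k-1}$. If $a_i^k=\pm a_j^k$ on $M$, then $w_i\mp w_j\in\Lambda_{k-1}$. By (2.4), at most one of all these coincidences occurs.

Now apply Lemma 5.2, recalling that $\delta_k=0$. If there is no coincidence, then $\Lambda_k=\{0\}$. If there is one of the first kind, the members of $\Lambda_k$ are supported on $\{i\}$. If there is one of the second kind, they are supported on $\{i,j\}$, and by (2.1) their two entries have a fixed ratio. In every case $\dim\Lambda_k\le1$, and members of $\Lambda_k$ have at most two nonzero entries.

If $\ell<L$, induction from Step 1 gives this conclusion for $k=L$. But $c\in\Lambda_L$ has $n_L\ge3$ nonzero entries. Therefore $\ell=L$, and $I_{L-1}=\{0\}$.

*Step* 3: *part* (a). Let $g\in I_L$. Write $g=g_0+\sum_j\gamma_j\phi(a_j)$ as at (5.3), but allow zero coefficients, so that the list of $a_j$ may begin with the entries of $a^L$. Apply (5.2) to the whole list. Then $f$ and $g$ give ridge sums $F$ and $G$ over $K_{L-1}$, both vanishing at $u$, and (5.7) holds as before.

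By (2.7) and Lemma 4.1(a) and (c), $G=\kappa F$ for some $\kappa\in K_{L-1}$. Comparing coefficients shows that $\kappa=\gamma_1/c_1$ is a real number and that $g-\kappa f\in V_{L-1}$. Hence $g-\kappa f\in I_{L-1}=\{0\}$.

*Step* 4: *part* (b). Let $k>L$, and let $U$ denote the span appearing in (b). Clearly $I_{k-1}+U\subset I_k$. Conversely, let $g\in I_k$ have the form (5.3). Modulo $U+V_{k-1}$ we may delete each term with $a_j|_M\in\bar V_{k-2}$. Using (2.1), we may also merge terms with $a_i=\pm a_j$ on $M$. Since $\delta_k=0$, Lemma 5.2 shows that the remaining coefficients vanish. Thus $g\in U+V_{k-1}$, and its component in $V_{k-1}$ vanishes on $M$.

*Step* 5: *part* (c). Say that a function of level $k\ge0$ *drops* if its restriction lies in $\bar V_{k-1}$. Every nonzero network function that vanishes on $M$ drops. We show, by induction on $k$, that any network computing a function $g$ of level $k$ which drops has the neurons asserted. By (a), necessarily $k\ge L$.

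If $k=L$, then $g-\kappa f\in V_{L-1}$ for some $\kappa\ne0$. The leading preactivations of $g$ are then the $a_i^L$, and by (5.5) they occur in the network up to sign. In particular, the network computes each $a_i^L$. If $L\geq2$, then by (2.6) each $a_j^{L-1}$ is a leading preactivation of some $a_i^L$, so it occurs too. Continuing downward, we obtain all layers.

If $k>L$, Lemma 5.2 shows that there is a coincidence on $M$ among the leading preactivations $a_j$ of $g$. Either some $a_j$ drops, or some nonzero $a_i\mp a_j$ vanishes on $M$ and hence drops. That function has level below $k$, and by (5.5) the network computes it. The induction hypothesis completes the proof. $\square$

5.4. *Proof of Corollary* 2.2. Suppose $f$ takes both signs in an open ball $\mathcal B$. Let $\mathcal C$ be the set of points of $\mathcal B$ lying in the closures of both $\{f>0\}$ and $\{f<0\}$. Then

(5.8) there is a connected analytic hypersurface $M\subset\mathcal B$ such that every analytic function on $\mathcal B$ vanishing on $\mathcal C$ vanishes on $M$.

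Indeed, every segment from a small ball where $f<0$ to a small ball where $f>0$ meets $\mathcal C$. So $\mathcal C$ has positive $(d-1)$-dimensional measure. The zero set of $f$ is covered by countably many connected analytic hypersurfaces, namely the components of the sets $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$. One of these meets $\mathcal C$ in positive measure, and it satisfies (5.8).

If $fg\ge0$ on $\mathcal B$, then $f$ and $g$ both vanish on $\mathcal C$. So the second hypothesis of the corollary reduces to the first.

The $a_i^\ell$ are distinct up to sign. By Theorem 2.1(c) and the bound on the number of neurons, they are, up to sign, exactly the preactivations of $g$. In particular, the latter are nonconstant and distinct up to sign. By induction and the remark following (5.3), those in layer $\ell$ have level exactly $\ell-1$. The layers of the two networks therefore correspond, and $g=\kappa f$ by Theorem 2.1(a).

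The constant $1$ and the outputs of any one layer are linearly independent, so the preactivations and $g$ determine all parameters. By (2.1) and (5.4), the weight matrices of $g$, and its output weights divided by $\kappa$, differ from those of $f$ only by permutations and sign changes of rows and columns. These operations preserve (2.3)–(2.7). $\square$

## 6. Proofs of Theorems 3.1 and 3.2.

6.1. *Infinitesimal identification.* A dot denotes differentiation in a direction $\dot\theta$ tangent to $\Theta$.

LEMMA 6.1. *At any point of $\mathcal S$, if $\dot f$ vanishes on $M$ then $\dot\theta=0$.*

PROOF. By Corollary 2.2 it suffices to treat $\theta_0$. We know that $\delta_L=1$ and that all other $\delta_k$ vanish. By the chain rule, the entries of $\dot a^\ell|_M$ lie in $K_{\ell-1}$. In the notation of (5.2),

$$(6.1)\qquad \phi'(a_j)=\frac{\nu}{1+\chi_j(u)}+\frac{a_j^\nu\,\chi_j(u)}{\{1+\chi_j(u)\}^2}.$$

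Hence $\dot f|_M=G(u)$, where $G$ is as in Lemma 4.1(d) with $B_i=c_i(a_i^L)^\nu\dot a_i^L$. That lemma and (5.7) give $\dot a^L=0$ on $M$. Consequently $\dot c\cdot z^L+\dot c_0\in I_L$, and $(\dot c,\dot c_0)$ is proportional to $(c,c_0)$. Tangency to $\Theta$ forces it to vanish.

Suppose now that $\ell\ge2$ and $\dot a^\ell=0$ on $M$. Then, on $M$,

$$\dot b_i^\ell+\sum_j\dot W^\ell_{ij}z_j^{\ell-1}+\sum_jW^\ell_{ij}\,\phi'(a_j^{\ell-1})\,\dot a_j^{\ell-1}=0\qquad\text{for each }i.$$

Since $\delta_{\ell-1}=0$, formulae (5.2) and (6.1) turn this into an identity of rational functions over $K_{\ell-2}$. By (2.5), different values of $j$ have different polar walls. The double poles therefore give $W^\ell_{ij}\dot a_j^{\ell-1}=0$, and (2.6) gives $\dot a^{\ell-1}=0$ on $M$.

By downward induction, $\dot W^\ell z^{\ell-1}+\dot b^\ell$ vanishes on $M$ for every $\ell\geq1$. Since $I_{L-1}=\{0\}$, (5.4) shows that $\dot W^\ell=0$ and $\dot b^\ell=0$. $\square$

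6.2. *Proof of Theorem* 3.1. Let $\Theta'$ be the open set of $\theta\in\Theta$ for which $f_\theta$ does not vanish identically on $M$. Consider the set of $(\theta,x_1,\ldots,x_p)\in\Theta'\times M^p$ with all $f_\theta(x_i)=0$. At each of its points, and for each $i$, some derivative of $f_\theta|_M$ in local coordinates vanishes at $x_i$ and has nonzero gradient there. The set is therefore covered by countably many manifolds of codimension $p$, that is, of dimension $p(d-1)-1$. Its projection to $M^p$ is null. Together with Corollary 2.2, this proves the first assertion.

By Lemma 6.1, at each point of $\mathcal S$ the gradients of $\theta\mapsto f_\theta(x)$, for $x\in M$, span the tangent space of $\Theta$. The determinant of $p-1$ such gradients is thus a nonzero analytic function on $M^{p-1}$, and so is nonzero almost everywhere. The assertion about $p-2$ points now follows from the implicit function theorem.

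For almost every $p$-tuple, the map $\theta\mapsto(f_\theta(x_i))_i$ is therefore an immersion at each point of the finite set $\mathcal S$. This gives (3.1) near $\mathcal S$. On the rest of $\Theta_0$, (3.1) follows from the first assertion and compactness. $\square$

6.3. *Proof of Theorem* 3.2. Put $\rho(\theta)=\operatorname{dist}(\theta,\mathcal S_+)$. By (3.4),

$$\operatorname{err}(\theta)-\operatorname{err}(\theta_0)=E\big[\,|\Delta(X)|\,\mathbf 1\{\operatorname{sgn}f_\theta(X)\ne\operatorname{sgn}f(X)\}\big].$$

If (3.5) fails, there are $\theta_k\to\theta^*$ in $\Theta_0$, with $\rho(\theta_k)>0$, along which this quantity is $o\{\rho(\theta_k)^{1+\gamma}\}$. By Fatou's lemma, $ff_{\theta^*}\ge0$ on $\mathcal B$. So $f_{\theta^*}=\kappa f$ with $\kappa>0$, by Corollary 2.2.

Put $\varepsilon_k=\|\theta_k-\theta^*\|\ge\rho(\theta_k)$. Along a subsequence, $(\theta_k-\theta^*)/\varepsilon_k$ converges to a unit tangent vector $\dot\theta$. Then, uniformly on $\mathcal B$,

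$$f_{\theta_k}=\kappa f+\varepsilon_k\dot f+o(\varepsilon_k).$$

By (5.8) and Lemma 6.1, $\dot f(x_0)\ne0$ for some $x_0\in\mathcal C$. Suppose $\dot f(x_0)>0$; the other case is symmetric. There are a ball $\mathcal B'\subset\mathcal B$ about $x_0$, and $\eta>0$, such that for large $k$ we have $f_{\theta_k}>0$ on

$$\{x\in\mathcal B':-2\eta\varepsilon_k<f(x)<-\eta\varepsilon_k\}.$$

The function $f$ is Lipschitz and takes both signs in $\mathcal B'$. Integrating along parallel segments that run from negative to positive values, we see that this set has volume at least a constant multiple of $\varepsilon_k$. On it the two classifiers disagree, and $|\Delta|\ge A_2(\eta\varepsilon_k)^\gamma$. The excess risk is thus at least a constant multiple of $\varepsilon_k^{1+\gamma}$. This contradiction proves (3.5).

It remains to derive the rate. The sets $\{f_\theta>0\}$ form a family definable in the real exponential field. That structure is o-minimal [Wilkie (1996)], so the family is a Vapnik–Chervonenkis class [Laskowski (1992)]. For a Vapnik–Chervonenkis class of functions, the expected supremum of the centered empirical means is at most a constant multiple of $n^{-1/2}$ times the $L_2$ norm of an envelope [van der Vaart and Wellner (1996), Theorems 2.6.7 and 2.14.1].

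Let $Z_n(t)$ be the supremum, over $\theta\in\Theta_0$ with $\rho(\theta)\le t$, of the absolute difference between the empirical and true excess risks. For these $\theta$, the classifier can differ from $\operatorname{sgn}f$ on the support of $X$ only where $|f|\le A_3t$, with $A_3$ fixed. So (3.3) gives $EZ_n(t)\le A_4(t/n)^{1/2}$.

Put $t_n=n^{-1/(1+2\gamma)}$. The empirical excess risk of $\hat\theta$ is not positive. Hence, by (3.5) and Markov's inequality,

$$P\{2^jt_n<\rho(\hat\theta)\le2^{j+1}t_n\}\le\frac{EZ_n(2^{j+1}t_n)}{A(2^jt_n)^{1+\gamma}}\le A_5\,2^{-j(\gamma+1/2)}.$$

Summing over large $j$ gives $\rho(\hat\theta)=O_p(t_n)$. $\square$
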